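\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\ex}{\operatorname{ex}}
\def\eps{{\varepsilon}}

\begin{document}
\title{Sharp Bounds for Difference Sets with Local Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(n,k,\ell)$ be the minimum of $|A-A|$ over sets of $n$ reals in which every $k$ elements span at least $\ell$ differences.
We prove that $g(n,k,\ell)=\Theta(n\ell/k)$ whenever $k\le \ell\le k^2/\log n$, and construct sets that are optimal, up to a constant factor, for all $k$ at once.
For $\ell=\alpha k^2$ with $\alpha$ in any of four intervals, we determine $g(n,k,\ell)$ up to a factor of $n^{O(1/k)+o(1)}$.
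In particular, for $3/8<\alpha<1/2$ and large constant $k$ the exponent of $n$ is $4/3+O(1/k)$.
We also find the exact quadratic threshold for all large odd $k$.
\end{abstract}

\section{Introduction}

In 1946, Erd\H os \cite{Erd46} asked how few distinct distances $n$ points in $\RR^2$ can span.
Guth and Katz \cite{GK} answered this up to a factor of $\sqrt{\log n}$.
Much less is known about a local version of the question, also due to Erd\H os \cite{Erd86}.
Let $\phi(n,k,\ell)$ be the smallest number of distances spanned by $n$ points in $\RR^2$, every $k$ of which span at least $\ell$ distances.
Lower bounds for $\ell$ close to $\binom k2$ appear in \cite{FoxPS,PS}.
In the other direction, Fish, Lund, and Sheffer \cite{FLS} proved that
$\phi(n,k,k^{\log_23}/2-1)=O(n^{\log_23})$ for all $n\ge k$.
We derive the following bound, in which $k$ may again depend on $n$.

\begin{theorem}\label{th:Dist}
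There is an absolute constant $C$ such that, for $n\ge k$ and $k\le\ell\le\binom k2$,
\[ \phi(n,k,\ell)\le C\cdot\frac{n\ell}{k}\cdot n^{C\ell/k^2}. \]
\end{theorem}

\parag{The arithmetic problem.}
For $A\subset\RR$, we write $A-A=\{a-a':\ a,a'\in A\}$.
Let $g(n,k,\ell)$ be the minimum of $|A-A|$ over sets $A$ of $n$ reals in which every subset $S$ of size $k$ has $|S-S|\ge\ell$.
Placing $A$ on a line gives $\phi(n,k,\ell)\le g(n,k,2\ell+1)$, so every upper bound below is also a bound for distances.
Several works count only positive differences, and we translate their results to our convention.

The main theorem of \cite{FLS} is that $g(n,k,k^{\log_23})\le n^{\log_23}$ when $n$ is a power of two.
One set, a projected hypercube, works for all $k$.
Later works considered constant $k$.
Li \cite{Li} introduced random constructions to the problem, and Das \cite{Das1} used them to prove that for $1<c\le2$,
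\begin{equation}\label{eq:Das}
g\left(n,k,2\left\lceil (c-1)(k-1)/c\right\rceil^2+1\right)=o(n^c).
\end{equation}
For $\ell=\alpha k^2$ with $\alpha<1/2$ and large $k$, this is an exponent of about $1/(1-\sqrt{\alpha/2})$.

Our first result replaces the hypercube with a set that is optimal at every scale.

\begin{theorem}\label{th:All}
Fix $1<\kappa<2$. For every sufficiently large $n$, there is a set $A$ of $n$ integers with $|A-A|\le n^\kappa$ such that, for every $k$, every subset $S\subseteq A$ of size $k$ satisfies
\[ |S-S|=\Omega_\kappa\left(\min\{k^2,\,kn^{\kappa-1}\}\right). \]
Conversely, every set of $n$ reals with at most $n^\kappa$ differences has, for every $k\le n$, a subset of size $k$ with $O(\min\{k^2,kn^{\kappa-1}\})$ differences.
\end{theorem}

For example, when $\kappa=\log_23$ and $k\le n^{0.58}$, the local bound $k^{\log_23}$ becomes $\Omega(k^2)$.
For a single value of $k$ we have the following result, which implies Theorem \ref{th:Dist}.

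\begin{theorem}\label{th:Sub}
There is an absolute constant $C$ such that, for $n\ge k\ge2$ and $k\le\ell\le k^2-k+1$,
\[ \frac{n(\ell-1)}{2k}\le g(n,k,\ell)\le C\cdot\frac{n\ell}{k}\cdot n^{C\ell/k^2}. \]
\end{theorem}

In particular, $g(n,k,k^{\log_23})=\Theta(nk^{\log_23-1})$ for $(\log n)^{2.41}\le k\le n$.
The same holds up to a factor of $n^{o(1)}$ whenever $k\to\infty$.
For constant $k$, Theorem \ref{th:Sub} improves the exponent $1+O(\sqrt{\ell}/k)$ of \eqref{eq:Das} to $1+O(\ell/k^2)$.

\parag{Quadratically many differences.}
When $\ell=\Theta(k^2)$, the two sides of Theorem \ref{th:Sub} differ by a power of $n$.
We determine the correct power in four ranges.

\begin{theorem}\label{th:Quad}
Let $m,\alpha_m,\beta_m$ form a column of the table
\[
\begin{array}{c|cccc}
m&2&4&6&8\\ \hline
\alpha_m&1/2&3/8&13/36&9/32\\
\beta_m&1&1/2&3/8&17/49
\end{array}
\]
and fix $\alpha_m<\alpha<\beta_m$. Set $G=nk+n(n/k)^{1/(m-1)}$.
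There are constants $C$ and $k_0$, depending only on $\alpha$, such that all $n\ge k\ge k_0$ satisfy
\[ G/C\le g(n,k,\alpha k^2)\le
\begin{cases} CG\cdot n^{C/k}& \text{if } m=2,4,\\
CG\cdot n^{C/k}e^{C\sqrt{\log n}}&\text{if } m=6,8.\end{cases} \]
\end{theorem}

Thus, for large constant $k$ the four exponents are $2$, $4/3$, $6/5$, and $8/7$, up to $O(1/k)$.
The bound \eqref{eq:Das} gives exponents above $1.6$ throughout these ranges.
For constant $k$, the lower bounds with $m=2,4,8$ are due to Das \cite{Das1}.
When $m=2,4$ and $k\ge\log n$, Theorem \ref{th:Quad} is tight up to a constant factor.

Theorem \ref{th:Quad} contradicts the case $r=3$ of a family of lower bounds of Fish, Pohoata, and Sheffer \cite[Theorem 1.4]{FPS}.
That case asserts that $g(n,k,4k^2/9+O(k))=\Omega(n^{3/2-9/k})$.
Its proof finds $k/3$ triples and counts five repeated differences for each pair of triples, but these repetitions are not independent.
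For example, $k/3$ generic translates of a generic triple span $7k^2/9+O(k)$ differences.

\parag{The quadratic threshold.}
Set $\ell_k=k^2/2+1$ for even $k$, and $\ell_k=(k+1)^2/2-1$ for odd $k$.
For constant $k$, Das \cite{Das1} proved that $g(n,k,\ell_k+1)=\Omega(n^2)$.
In \cite{Das2}, Das obtained the upper bound $O(n^{2-2^{-29}})$ at $\ell=\ell_k$ for even $k$, and a similar bound at $\ell=\ell_k-6$ for odd $k$.
This left open the point at which $g$ becomes quadratic when $k$ is odd.
We locate it for large $k$, and also improve the exponent.

\begin{theorem}\label{th:Thr}
For every $\xi>0$ and every constant $k\ge k_0(\xi)$, we have $g(n,k,\ell_k)=O(n^{3/2+\xi})$.
\end{theorem}

Some cases remain open.
We do not know whether $g(n,k,k^{\log_23})=n^{1+o(1)}$ for constant $k$.
Theorem \ref{th:Quad} omits $\alpha\le9/32$, the interval $[17/49,13/36]$, and the values $3/8$ and $1/2$.
At $\ell=\ell_k$, the exponent for large $k$ is only known to be between $4/3$ and $3/2+\xi$.

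\parag{Related techniques.}
As in \cite{Das1,Das2,Li}, our sets are random, and as in \cite{Das1,FPS} we remove progressions with Behrend's construction.
The improvement comes from the analysis.
We show that almost all repeated differences in a small subset of a random set are caused by a bounded number of translations and reflections.

Lemma \ref{le:Count} follows Green's method \cite{Green} for counting sets with a small sumset.
More precise counts in narrower ranges appear in \cite{Campos,CDM,LMS}, and the containers of \cite{LMS} could replace this lemma when $\ell=o(k^2/\log^2n)$.
Recovering most of a set from a small sample also resembles an argument of Katz and Trevisan \cite{KT}.
The set in Section \ref{sec:Thr} plays the same role as the known subsets of $\{1,\ldots,N\}$ of size $\Omega(N^{2/3})$ with no three-dimensional Hilbert cube (see Cilleruelo \cite{Cil}), although we also need to exclude cubes with a missing vertex.

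\section{The construction}\label{sec:Const}

Let $[N]=\{1,\ldots,N\}$, and let $[N]_p$ contain each element of $[N]$ independently with probability $p$.
Every subset of $[N]$ has fewer than $2N$ differences.
By Chebyshev's inequality, a binomial random variable with mean at least $4n$ is at least $n$ with probability larger than $1/2$.
Local properties pass to subsets, so it suffices to construct sets with at least $n$ elements.

For a sequence $T=(a_1,\ldots,a_t,b_1,\ldots,b_t,c_1,\ldots,c_t)$ of integers and $\theta>0$, let $F(T,\theta)$ be the set of integers that equal $a_i+b_j-c_l$ for at least $\theta t^3/2$ triples $(i,j,l)$.
Note that $|F(T,\theta)|\le2/\theta$.

\begin{claim}\label{cl:Sample}
Let $V\subseteq U\subset\ZZ$ with $|U|=u$.
Assume that every $x\in V$ has a family of at least $R$ triples $(a,b,c)\in U^3$ with $a+b-c=x$, at most $\tau$ of which have any given value in any given coordinate. If
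\begin{equation}\label{eq:Sample}
\frac{3\tau u}{tR}+\frac{3u^2}{t^2R}+\frac{u^3}{t^3R}\le\frac18,
\end{equation}
then some $T\in U^{3t}$ satisfies $|F(T,R/u^3)\cap V|\ge|V|/2$.
\end{claim}
\begin{proof}
Choose $T\in U^{3t}$ uniformly and fix $x\in V$.
Let $Z$ count the index triples for which $(a_i,b_j,c_l)$ is in the family of $x$.
Its mean $\mu$ is at least $t^3R/u^3$.
Given that one index triple is counted, another is counted with probability at most $\tau/u^2$ if the two agree in exactly one coordinate, and at most $1/u$ if they agree in exactly two.
Triples that agree in no coordinate are independent.
Thus
\[ \operatorname{Var}Z\le\mu\left(3t^2\tau/u^2+3t/u+1\right)\le\mu^2/8. \]
By Chebyshev's inequality, $Z\ge\mu/2$ with probability at least $1/2$, and then $x\in F(T,R/u^3)$.
The claim follows by linearity of expectation.
\end{proof}

\begin{lemma}\label{le:Count}
There is an absolute constant $C_0\ge1$ such that, for $1\le L\le k$, the probability that $[N]_p$ has a subset $S$ of size $k$ with $|S-S|\le Lk$ is at most $\left(C_0LpN^{C_0L/k}\right)^{\lceil k/4\rceil}$.
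\end{lemma}
\begin{proof}
Consider such an $S$, and let $r(z)$ be the number of representations of $z$ as a difference in $S$.
Since $\sum_{x,a\in S}1/r(x-a)=|S-S|$, at least $k/2$ elements $x\in S$ satisfy $\sum_{a\in S}1/r(x-a)\le2L$.
By the Cauchy--Schwarz inequality, each such $x$ has $\sum_a r(x-a)\ge k^2/(2L)$ representations as $a+b-c$.
We apply Claim \ref{cl:Sample} with $U=S$, $\tau=k$, $R=k^2/(2L)$, and $t=\lceil200\max\{L,\sqrt k\}\rceil$.
Setting $h=\lceil k/4\rceil$, we get that $S$ contains a set $S'$ with
\[ |S'|=h,\qquad |S'-S'|\le Lk,\qquad S'\subseteq F(T,1/(2Lk))\ \text{ for some }T\in[N]^{3t}. \]
By the union bound, it suffices to show that $[N]$ has at most $e^{O(k)}N^{O(L)}L^h$ such subsets $S'$.
Each set $F(T,1/(2Lk))$ has at most $4Lk$ elements, and so at most $(16eL)^h$ subsets of size $h$.
If $L\ge\sqrt k$, then there are $N^{O(L)}$ choices for $T$ and we are done.

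Assume that $L<\sqrt k$.
Consider the $t^3$ linear forms $a_i+b_j-c_l$ in $3t$ variables.
The \emph{type} of $T$ is the set of relations $f_1+f_2=f_3+f_4$ between these forms that hold at $T$.
A type is determined by a maximal linearly independent set of its relations, so there are at most $t^{36t}=e^{O(k)}$ types.
The type determines which forms have equal values, and thus which have values in $F(T,1/(2Lk))$.
Fix one form for each such value.
There are at most $(16eL)^h$ ways to choose the forms that represent $S'=\{x_1,\ldots,x_h\}$.
The type and this choice determine all relations $x_i+x_j=x_{i'}+x_{j'}$.

Let $W\subseteq\RR^h$ be the solution space of these relations, with basis $(1,\ldots,1),w_1,\ldots,w_d$.
The coordinates of $w_1,\ldots,w_d$ define $h$ distinct points that affinely span $\RR^d$ and have at most $Lk$ differences.
Freiman, Heppes, and Uhrin \cite{FHU} proved that $h$ points that affinely span $\RR^d$ have at least $(d+1)h-d(d+1)/2$ differences.
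Since $d<h$, this gives $d+1\le2Lk/h\le8L$.
Hence $W$ contains at most $N^{8L}$ points of $[N]^h$, which completes the count.
\end{proof}

\parag{Rich isometries.}
An \emph{isometry} is a translation $x\mapsto x+z$ or a reflection $x\mapsto z-x$, with $z\in\ZZ$.
Given a set $S$ of $k$ integers, the \emph{richness} of an isometry is the number of elements of $S$ that it maps into $S$.
An isometry and its inverse have the same richness.

A \emph{quadruple} is a tuple $(a,b,c,d)\in S^4$ with $a+b=c+d$.
It has three associated isometries: the reflection taking $a$ to $b$ and $c$ to $d$, the translation taking $a$ to $c$ and $d$ to $b$, and the translation taking $a$ to $d$ and $c$ to $b$.
An isometry of richness $r$ is associated with at most $2r^2$ quadruples.
A quadruple is \emph{$\tau$-light} if all three of its isometries have richness at most $\tau$.
Lightness is preserved by swapping $a$ with $b$, and by swapping $(a,b)$ with $(c,d)$.

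We say that $S$ is \emph{$(D,\eps)$-tame} if
\begin{itemize}
\item[(a)] the non-identity isometries of richness above $k^{3/4}$ have total richness at most $Dk$, and
\item[(b)] at most $\eps k^2$ quadruples are $k^{3/4}$-light.
\end{itemize}

\begin{lemma}\label{le:Tame}
For all $\delta,\eps>0$ there exist $D=D(\delta)\ge1$ and $k_0=k_0(\delta,\eps)$ with the following property.
If $p\le N^{-\delta}$, then with probability at least $0.9$, every subset of $[N]_p$ of any size $k_0\le k\le p^{-3/2}$ is $(D,\eps+1000pk)$-tame.
\end{lemma}
\begin{proof}
We bound the failure probability for each large $k\le N$ by a term of a convergent series that does not depend on $N$ or $p$.
The lemma then follows by taking $k_0$ large.

Set $h=\lceil6/\delta\rceil$, $D=2h+3$, and $\lambda=\lceil Dk^{1/4}\rceil$.
If $S$ violates (a), then some set of at most $\lambda$ non-identity isometries has total richness above $Dk$.
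For distinct $a,b\in S$, draw an arc from $a$ to $b$ if one of these isometries takes $a$ to $b$.
An arc comes from at most two isometries, and fixed points contribute at most $k$ to the total richness.
Thus there are more than $(h+1)k$ arcs, and each vertex meets at most $2\lambda$ of them.

Take a maximal family of vertex-disjoint stars, each with $h$ arcs leaving its center.
At most $hk$ arcs avoid all of these stars, so there are at least $k/(2\lambda(h+1))\ge\lambda$ stars.
To specify $\lambda$ stars, we choose the isometries in at most $(4N)^\lambda$ ways, the centers in at most $N^\lambda$ ways, and the leaves in at most $\lambda^{h\lambda}$ ways.
Since $\lambda\le k^{1/3}\le p^{-1/2}$, we have $(\lambda p)^h\le N^{-3}$.
The probability that $[N]_p$ contains such stars is therefore at most
$\left(4N^2(\lambda p)^h\right)^\lambda\le2^{-\lambda}$.

Next, assume that $S$ has more than $4Rk$ quadruples that are $k^{3/4}$-light, where $R=\eps k/4+250pk^2$.
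We repeatedly delete an element that lies in at most $4R$ of the remaining light quadruples, always measuring lightness in $S$.
This ends with a nonempty set $U$, of size $u$.
By symmetry, every $x\in U$ is the last entry of at least $R$ light quadruples $(a,b,c,x)\in U^4$.
In particular, $u\ge\sqrt R\ge\sqrt{\eps k}/2$.
Fixing $x$ and one of $a,b,c$ fixes an associated isometry, and so leaves at most $k^{3/4}$ light quadruples.

For large $k$, condition \eqref{eq:Sample} holds with $\tau=k^{3/4}$ and $t=\lceil uk^{-1/5}\rceil\le2uk^{-1/5}$.
By Claim \ref{cl:Sample}, the set $[N]_p$ contains $\lceil u/2\rceil$ elements of $F(T,R/u^3)$ for some $T\in[N]^{3t}$.
For a given $u$, this has probability at most
\[ N^{3t}\left(\frac{4eu^2p}{R}\right)^{\lceil u/2\rceil}\le\left(N^{12k^{-1/5}}\cdot\frac{4ek^2p}{R}\right)^{\lceil u/2\rceil}. \]
If $k\le N^{\delta/2}$, then $k^2p/R\le4N^{-\delta/2}/\eps$ and $N^{12k^{-1/5}}\le N^{\delta/4}$.
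Otherwise, $N^{12k^{-1/5}}\le2$ and $k^2p/R\le1/250$.
In both cases, for large $k$ the probability is at most $2^{-u}$.
Summing over $u$ gives $O(2^{-\sqrt{\eps k}/2})$.
\end{proof}

The matching lower bounds come from a standard random dilation.

\begin{claim}\label{cl:Dilate}
For $1\le k\le n$, every set $A$ of $n$ reals has a subset $S$ of size $k$ with $|S-S|\le1+2k|A-A|/n$.
\end{claim}
\begin{proof}
The group generated by $A$ is free abelian, so it has a homomorphism to $\ZZ$ that is injective on $A-A$.
We may thus assume that $A\subset\ZZ$.
For a uniform $\theta\in[0,1)$ and a nonzero integer $z$, the probability that $\theta z$ is within $k/n$ of an integer is at most $2k/n$.
Fix $\theta$ for which this happens for at most $2k|A-A|/n$ nonzero $z\in A-A$.
By averaging, some arc of length $k/n$ in $\RR/\ZZ$ contains $\theta a$ for at least $k$ elements $a\in A$.
Let $S$ consist of $k$ of them.
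\end{proof}

\begin{proof}[Proof of Theorem \ref{th:All}]
Set $N=\lfloor n^\kappa/2\rfloor$ and $p=4n/N=\Theta(n^{1-\kappa})$.
Apply Lemma \ref{le:Tame} with $\delta=(\kappa-1)/3$ and $\eps=1$.
With probability at least $0.9$, every subset $S\subseteq[N]_p$ of size $k_0\le k\le p^{-3/2}$ has at most
\[ (1+1000pk)k^2+2k^2+2Dk^2=O_\kappa(k^2+pk^3) \]
quadruples.
The three terms count the light quadruples, those associated with the identity, and the rest.
By the Cauchy--Schwarz inequality, $|S-S|=\Omega_\kappa(\min\{k^2,k/p\})$.
For $k<k_0$ this bound is trivial.

For $k>p^{-3/2}$, apply Lemma \ref{le:Count} with $L=1/(32C_0p)$.
Since $L/k\le\sqrt p$, for large $n$ we have $N^{C_0L/k}\le2$.
Thus a subset of size $k$ with at most $Lk$ differences exists with probability at most $2^{-k}$.
With positive probability, all of the required bounds hold and $|[N]_p|\ge n$.
The converse follows from Claim \ref{cl:Dilate} and from $|S-S|\le k^2$.
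\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Sub}]
The lower bound follows from Claim \ref{cl:Dilate}.
Set $L=\ell/k$ and $N=\lceil16C_0Ln^{1+2C_0L/k}\rceil$.
We show that $g(n,k,\ell)\le2N$.
If $N\ge n^2$, take a Sidon set, that is, a set in which no nonzero difference repeats.
Otherwise, take $[N]_p$ with $p=4n/N$.
By Lemma \ref{le:Count}, the local property fails with probability at most $1/4$.
\end{proof}

\section{Quadratically many differences}\label{sec:Quad}

A \emph{pattern} is a pair $\pi=(P,Q)$ of finite sets of integers with $0\in P$. Its \emph{size} is $|P|+|Q|$.
A \emph{copy} of $\pi$ with \emph{root} $x$ is a set $(x+P)\cup(Q-x)$ with exactly $|P|+|Q|$ elements.
At most $(4N)^m$ patterns of size $m$ have a copy in $[N]$. Hence
\begin{equation}\label{eq:Copies}
\Pr\big[\text{some pattern of size $m$ has $j$ disjoint copies in }[N]_p\big]\le(4N)^m\left(eNp^m/j\right)^j.
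\end{equation}
For patterns $\pi=(P,Q)$ and $\pi'=(P',Q')$, we set
\[ w(\pi,\pi')=|(P-P')\cup(Q'-Q)|+|(P-Q')\cup(P'-Q)|. \]
This is at most the product of the two sizes.
The next lemma reduces the study of tame sets to the study of $w$.

\begin{lemma}\label{le:Decomp}
For all $D\ge1$, $m\ge2$, and $0<\eps<1$, there exist $\gamma>0$ and $k_0$ with the following property.
Let $S$ be a $(D,\eps)$-tame set of size $k\ge k_0$, in which no pattern of size $m$ has $\lceil\gamma k\rceil$ disjoint copies.
Then at least $(1-\eps)k$ elements of $S$ can be partitioned into copies $S_1,S_2,\ldots$ of patterns $\pi_1,\pi_2,\ldots$ of size smaller than $m$, so that every pattern in this list appears in it at least three times, and
\[ |S-S|\ge\sum_{i,j}w(\pi_i,\pi_j)-4m^2\eps k^2. \]
\end{lemma}
\begin{proof}
In this proof, implicit constants depend only on $D,m,\eps$.
Set $\eta=\eps/D$ and take $k$ large enough that $\eta k>k^{3/4}$.
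Call an isometry \emph{heavy} if its richness is above $\eta k$.
By (a), there are $O(1)$ heavy isometries.
Also by (a), the isometries with richness in $(k^{3/4},\eta k]$ are associated with at most $2\eta k\cdot Dk$ quadruples.
Together with (b), this shows that at most $3\eps k^2$ quadruples are $\eta k$-light.

Form a graph on $S$ by joining two distinct elements when a heavy isometry takes one to the other.
Its degrees are $O(1)$.
Every composition of at most $m$ heavy isometries has the form $x\mapsto z\pm x$, with $z$ in a set $W$ of size $O(1)$.
Thus every connected set of at most $m$ vertices is a copy of one of the $O(1)$ patterns with $P,Q\subseteq W$.

A maximal family of disjoint connected sets of size $m$ therefore has $O(\gamma k)$ members.
Every vertex in a component of size at least $m$ is within distance $m$ of one of these sets.
For a sufficiently small $\gamma$, such components contain at most $\eps k/2$ vertices, and we discard them.
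We assign to each remaining component a root and one of the above patterns.
We then discard the $O(1)$ components whose pattern is assigned at most twice.
Let $S_1,S_2,\ldots$ be the components that are left, with roots $x_i$ and patterns $\pi_i=(P_i,Q_i)$.

The set $\Delta_{ij}=(S_i-S_j)\cup(S_j-S_i)$ is the union of the four sets
\[ \pm\Big(x_i-x_j+\big((P_i-P_j)\cup(Q_j-Q_i)\big)\Big),\qquad
\pm\Big(x_i+x_j+\big((P_i-Q_j)\cup(P_j-Q_i)\big)\Big). \]
These are pairwise disjoint unless one of $2x_i$, $2x_j$, $2(x_i\pm x_j)$ is in $W+W-W-W$.
Hence $|\Delta_{ij}|=2w(\pi_i,\pi_j)$ for all but $O(k)$ pairs $(i,j)$.
Call $(i,j)$ \emph{good} if this equality holds, $i\ne j$, and no $\eta k$-light quadruple $(a,b,c,d)$ has $a\in S_i$ and $c\in S_j$.
This condition is symmetric in $i$ and $j$, and for large $k$ it fails for at most $4\eps k^2$ pairs.

Let $(i,j)$ be good, let $a\in S_i$ and $c\in S_j$, and assume that $a-c=d-b$ with $b,d\in S$.
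Then the quadruple $(a,b,c,d)$ has a heavy isometry.
This is not the translation taking $a$ to $c$, since these elements are in different components.
So either $b\in S_i$ and $d\in S_j$, or $d\in S_i$ and $b\in S_j$.
We conclude that distinct unordered good pairs have disjoint sets $\Delta_{ij}$.
Thus $|S-S|$ is at least the sum of $w(\pi_i,\pi_j)$ over the ordered good pairs.
Each omitted term is at most $m^2$.
\end{proof}

\parag{A finite calculation.}
A set is \emph{progression-free} if it has no three distinct elements in arithmetic progression.
For nonempty finite $X,Y\subset\RR$, define the \emph{excess} $\ex(X,Y)=|X-Y|-|X|-|Y|+1$, which is non-negative.

\begin{claim}\label{cl:Excess}
Let $X$ and $Y$ be progression-free sets, each with at least two elements.
\begin{itemize}
\item[(i)] If $|X|+|Y|\ge5$, then $\ex(X,Y)\ge1$.
\item[(ii)] If $|X|=|Y|=3$ and $-Y$ is not a translate of $X$, then $\ex(X,Y)\ge2$.
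\item[(iii)] If $|X|+|Y|\ge7$, then $\ex(X,Y)\ge2$.
\item[(iv)] If $|X|,|Y|\ge6$, then $\ex(X,Y)\ge4$.
\end{itemize}
\end{claim}
\begin{proof}
We study $X+Z$, where $Z=-Y$.
Removing the largest or smallest element of either set removes a sum, and so does not increase the excess.
If $X=\{x,x+d\}$, then $Z$ splits into at least $|Z|/2$ maximal progressions of step $d$, so $|X+Z|\ge3|Z|/2$.
This handles the sizes $(2,3)$ and $(2,5)$, and proves (i).

For (ii), write $X=\{0,a,a+b\}$ and $Z=\{0,c,c+d\}$ with $a,b,c,d>0$. Here $a\ne b$ and $c\ne d$.
If $a\ne c$ and $b\ne d$, then the seven sums $0$, $a$, $c$, $a+c$, $a+c+b$, $a+c+d$, $a+b+c+d$ are distinct.
Otherwise, by symmetry we may assume that $a=c$ and $b<d$.
Then $0$, $a$, $2a$, $a+b$, $a+d$, $2a+d$, $2a+b+d$ are distinct.

For (iii), it remains to consider $|X|=3$ and $|Z|=4$.
The first three and the last three elements of $Z$ cannot both be translates of $X$, so (ii) applies to one of these triples.

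For (iv), split $X$ into $X_1,X_2$ with $\max X_1=\min X_2$ and $|X_1|=3$.
Split $Z$ in the same way with $|Z_1|=4$.
The sets $X_1+Z_1$ and $X_2+Z_2$ share exactly one element, so the excess is at least the sum of their excesses.
By (iii), each of these is at least two.
\end{proof}

\begin{claim}\label{cl:Weight}
Let $m\in\{2,4,6,8\}$, and let $\pi=(P,Q)$ and $\pi'=(P',Q')$ have sizes $u,v<m$.
If $m\ge6$, assume that $P,Q,P',Q'$ are progression-free.
Then $w(\pi,\pi')\ge\beta_muv$.
\end{claim}
\begin{proof}
The value $w=w(\pi,\pi')$ is unchanged by swapping $P$ with $Q$, $P'$ with $Q'$, or $\pi$ with $\pi'$.
We do not use the condition $0\in P$, so we may assume that $|P|\ge|Q|$, $|P'|\ge|Q'|$, and $u\le v$.
Set $b=u+v-2$ if $u$ and $v$ are both even, and $b=u+v-1$ otherwise.
Equivalently, $b=\lceil u/2\rceil+\lceil v/2\rceil+\lceil(u+v)/2\rceil-2$.

There are three cases.
If $Q=Q'=\emptyset$, then $w=u+v-1+\ex(P,P')$.
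If exactly one of $Q,Q'$ is empty, then $w\ge2u+v-2$.
If neither is empty, then
\begin{equation}\label{eq:Gain}
w\ge b+s+\ex(P,P')+\ex(X,Y),
\end{equation}
where $s=|P|+|P'|-\lceil u/2\rceil-\lceil v/2\rceil\ge0$, and $(X,Y)$ is one of $(P,Q')$, $(P',Q)$ with $|X|+|Y|\ge(u+v)/2$.
In all cases $w\ge b$.
This proves the claim except for the following sizes, which only occur when $m\ge6$.
\[
\begin{array}{c|ccccccc}
(u,v)&(5,5)&(4,6)&(5,6)&(5,7)&(6,6)&(6,7)&(7,7)\\ \hline
b&9&8&10&11&10&12&13\\
\text{required } w&10&9&11&13&13&15&17
\end{array}
\]

In the first case, the required values follow from Claim \ref{cl:Excess}(iii) and (iv).
In the second case, they follow from $w\ge2u+v-2$.
In the third case, the first four columns follow by applying (i) or (iii) to $\ex(P,P')$ in \eqref{eq:Gain}.
In the last two columns $\ex(P,P')\ge2$.
Moreover, either one of $Q,Q'$ is a singleton and $s\ge2$, or $\ex(X,Y)\ge2$.
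For $u=v=6$ and $s\ge1$, we again have $\ex(P,P')\ge2$, which suffices.

It remains to consider four sets of size three.
By (i), each of the four difference sets in the definition of $w$ has at least six elements.
If $w=12$, then each has exactly six, and $P-P'=Q'-Q$.
By (ii), the sets $-P',-Q',Q$ are translates of $P$, so $P+P$ is a translate of $-(P+P)$.
However, the first and last gaps of $P+P$ are the two gaps of $P$, which are different. Thus $w\ge13$.
\end{proof}

For the lower bound we use symmetric unions of translates, as Das \cite{Das1} did with cubes.

\begin{claim}\label{cl:Lower}
Let $m\in\{2,4,6,8\}$, and let $A$ be a set of $n$ reals with $|A-A|=Kn$.
If $n/K^{m-1}\ge Ck$ for a sufficiently large absolute constant $C$, then some $k$ elements of $A$ span at most $\alpha_mk^2+O(k)$ differences.
\end{claim}
\begin{proof}
By the Cauchy--Schwarz inequality, $a+b=c+d$ has at least $n^3/K$ solutions in $A$.
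So some sum has at least $n/K$ representations, and we translate $A$ so that this sum is zero.
Then $B=\{x>0:\ x,-x\in A\}$ has $\Omega(n/K)$ elements.

We find a set $P$ of size $j=m/2$ with $\Omega(n/K^{m-1})$ translates in $B$.
For $j\le3$, this follows because the $\binom{|B|}{j}$ subsets of size $j$ form at most $(Kn)^{j-1}$ translation classes.
For $j=4$, the case $j=2$ gives $d>0$ and a set $B'$ of size $\Omega(n/K^3)$ with $B'+\{0,d\}\subseteq B$.
At most $|B'|$ pairs in $B'$ have difference $d$, so some positive $d'\ne d$ is the difference of $\Omega(|B'|^2/(Kn))=\Omega(n/K^7)$ pairs.
We take $P=\{0,d,d',d+d'\}$.

Each translate of $P$ meets at most $12$ others, so we can choose a set $X$ of size $\lceil k/m\rceil$ for which the translates $x+P\subseteq B$ with $x\in X$ are disjoint.
The set $(X+P)\cup-(X+P)\subseteq A$ has at least $k$ elements.
Its differences lie in $X-X+P-P$ or in $\pm(X+X+P+P)$, so their number is at most $(|P-P|+|P+P|)\,k^2/m^2+O(k)$.
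For $m=2,4,6,8$, the sum $|P-P|+|P+P|$ is at most $2,6,13,18$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Quad}]
Claim \ref{cl:Dilate} gives the lower bound $\Omega(nk)$.
For large $k$, Claim \ref{cl:Lower} gives the lower bound $\Omega(n(n/k)^{1/(m-1)})$.

For the upper bound, choose $0<\eps<1$ with $\beta_m(1-\eps)^2-4m^2\eps\ge\alpha$.
Set $\delta=1/(2m)$, take $D=D(\delta)$ from Lemma \ref{le:Tame}, and take $\gamma$ from Lemma \ref{le:Decomp}.
For a sufficiently large constant $C_1$, set
\[ K=C_1\left(k+n^{C_1/k}(n/k)^{1/(m-1)}\right),\qquad N=\lceil Kn\rceil,\qquad p=4/K. \]
If $K\ge n$, then a Sidon set has the local property and at most $Kn$ differences.
We may thus assume that $N\le n^2$.
Since $K\ge C_1n^{1/m}$, we have $p\le N^{-\delta}$.
We also have $1000pk\le\eps/2$.
By Lemma \ref{le:Tame} with $\eps/2$, with probability at least $0.9$ every subset of $[N]_p$ of size $k$ is $(D,\eps)$-tame.
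For $j=\lceil\gamma k\rceil$ we have $eNp^m/j\le n^{-C_1/k}$, so the probability in \eqref{eq:Copies} is at most $(4n^2)^mn^{-C_1\gamma}\le0.1$.

Hence there is a set $A\subseteq[N]$ of size $n$ such that Lemma \ref{le:Decomp} applies to every subset $S$ of size $k$.
When $m\le4$, Claim \ref{cl:Weight} gives
\[ |S-S|\ge\beta_m(1-\eps)^2k^2-4m^2\eps k^2\ge\alpha k^2. \]

When $m\ge6$, the same holds for progression-free $S$.
Behrend \cite{Behrend} constructed a progression-free subset of $[N]$ of size $Ne^{-O(\sqrt{\log N})}$.
By averaging over its translates, every $A\subseteq[N]$ has a progression-free subset of size $|A|e^{-O(\sqrt{\log N})}$.
We run the above construction with $\lceil ne^{C_2\sqrt{\log n}}\rceil$ in place of $n$, for a large constant $C_2$, and pass to such a subset.
This multiplies the bound by $e^{O(\sqrt{\log n})}$.
\end{proof}

\section{The quadratic threshold}\label{sec:Thr}

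To reach exactly $\ell_k$ differences, we sample from a paraboloid instead of from an interval.
Let $q$ be an odd prime and let $\nu$ be a non-square modulo $q$.
The form $\langle x,y\rangle=x_1y_1-\nu x_2y_2$ on $\FF_q^2$ satisfies $\langle x,x\rangle\ne0$ for all $x\ne0$. Set
\[ B=\left\{1+z_1+2qz_2+4q^2z_3:\ 0\le z_1,z_2,z_3<q,\ \ z_3\equiv z_1^2-\nu z_2^2 \pmod q\right\}. \]
This is a set of $q^2$ elements of $[4q^3]$.

\begin{claim}\label{cl:Parab}
(i) The set $B$ is progression-free.

(ii) There are no $x$ and nonzero $d_1,d_2,d_3$, not necessarily distinct, such that $B$ contains $x$, every $x+d_i$, and every $x+d_i+d_j$ with $i<j$.

(iii) For every $s$ and every $d\ne0$, at most two values of $x$ satisfy $x,\,x+d,\,s-x\in B$.
\end{claim}
\begin{proof}
An element $a\in B$ is determined by the vector $\bar a=(z_1,z_2)\in\FF_q^2$.
Assume that $a+b=c+d$ in $B$.
Since there are no carries, $\bar a+\bar b=\bar c+\bar d$ and $\langle\bar a,\bar a\rangle+\langle\bar b,\bar b\rangle=\langle\bar c,\bar c\rangle+\langle\bar d,\bar d\rangle$.
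Eliminating $\bar b$ gives
\begin{equation}\label{eq:Orth}
\langle\bar c-\bar a,\bar d-\bar a\rangle=0.
\end{equation}
Taking $c=d$ proves (i).
In (ii), the three vectors $\overline{x+d_i}-\bar x$ would be nonzero and pairwise orthogonal, and thus linearly independent in $\FF_q^2$.

For (iii), fix one solution $x$ and let $y$ be any solution.
Applying \eqref{eq:Orth} to $x+(y+d)=y+(x+d)$ shows that $\bar y$ is on the line through $\bar x$ orthogonal to $\overline{x+d}-\bar x$.
Applying it to $y+(s-y)=x+(s-x)$ gives $\langle\bar x-\bar y,\overline{s-x}-\bar y\rangle=0$.
On a line, this is a quadratic equation with a nonzero leading coefficient.
\end{proof}

We first handle subsets that are close to being symmetric.

\begin{lemma}\label{le:Sym}
Let $k$ be sufficiently large and let $S\subseteq B$ have size $k$.
If $|S\cap(s-S)|\ge0.9k$ for some $s$, then $|S-S|\ge\ell_k$.
\end{lemma}
\begin{proof}
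Translate so that $s=0$, which does not affect Claim \ref{cl:Parab}.
Set $U=S\cap(-S)$, $V=S\setminus U$, and $\rho=|V|\le k/10$.
By (i) we have $0\notin U$, so $|U|=k-\rho$ is even.

Assume that $a+b=c+d\ne0$ in $U$, with $\{a,b\}\ne\{c,d\}$.
Then $x=a$ and the steps $c-a$, $d-a$, $-a-b$ contradict (ii).
Thus every nonzero element of $U+U=U-U$ is the sum of a unique unordered pair, and
\[ |U-U|=\binom{|U|+1}{2}-\frac{|U|}2+1=\frac{(k-\rho)^2}{2}+1. \]
Similarly, no $z\in V$ equals $a+b+c$ with $a,b,c\in U$.
Indeed, the steps $-a-b$, $-a-c$, $-b-c$ would be nonzero because $z\notin U$, and together with $x=z$ they would contradict (ii).
So the $2\rho$ sets $z+U$ with $z\in V\cup(-V)$ are contained in $S-S$ and are disjoint from $U-U$.

If $\rho=0$, then $k$ is even and $|S-S|=\ell_k$.
If $\rho=1$, then $k$ is odd and the two sets $\pm z+U$ are disjoint by (i).
In this case $|S-S|\ge(k-1)^2/2+1+2(k-1)=\ell_k$.
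In general, the uniqueness of sums implies that any two of the sets $z+U$ share at most two elements. Hence
\[ |S-S|\ge\frac{(k-\rho)^2}{2}+2\rho(k-\rho)-2\binom{2\rho}{2}\ge\frac{k^2}{2}+\rho k-6\rho^2. \]
For $2\le\rho\le k/10$ and large $k$, this is at least $k^2/2+k\ge\ell_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Thr}]
Choose $0<\delta<1/3$ with $3/(2-3\delta)\le3/2+\xi$.
Set $m=\lceil2/\delta\rceil$, and let $\eps$ be sufficiently small in terms of $m$.
Take $D$ and $\gamma$ from Lemmas \ref{le:Tame} and \ref{le:Decomp}, and fix a large $k$ with $\gamma k>m$.
For large $n$, choose a prime $q=\Theta(n^{1/(2-3\delta)})$ such that $N=4q^3$ and $p=N^{-\delta}$ satisfy $pq^2\ge4n$.
Note that $N=O(n^{3/2+\xi})$, that $pk\to0$, and that $Np^m\le1/N$.
By Lemma \ref{le:Tame} and \eqref{eq:Copies}, with positive probability $B\cap[N]_p$ has at least $n$ elements and Lemma \ref{le:Decomp} applies to each of its subsets $S$ of size $k$.
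We fix such an $S$ and show that $|S-S|\ge\ell_k$.

Every pattern $(P,Q)$ provided by Lemma \ref{le:Decomp} has three copies in $B$ with distinct roots.
If $Q\ne\emptyset$, then Claim \ref{cl:Parab}(iii) forces $|P|=|Q|=1$, so the pattern is $\sigma_s=(\{0\},\{s\})$ for some $s$.
If $Q=\emptyset$, then $P$ is a Sidon set.
Indeed, assume that $a+b=c+d$ in $P$ with $a\notin\{c,d\}$, and let $x\ne y$ be two roots.
Then the point $x+a$ and the steps $c-a$, $d-a$, $y-x$ contradict Claim \ref{cl:Parab}(ii).

Consider two such patterns, of sizes $u\le v$.
If both have an empty second set, then the Sidon property and the Cauchy--Schwarz inequality give
\[ w=|P-P'|\ge\frac{(uv)^2}{uv+u(u-1)}>\frac{uv}2. \]
If both are the same $\sigma_s$, then $w=uv/2$. In all other cases $w=uv$.
Since $w$ is an integer, we have $w\ge(uv+1)/2\ge(1+m^{-2})uv/2$ unless both patterns are the same $\sigma_s$.

Let $k_s$ be the number of elements in the sets $S_i$ with pattern $\sigma_s$.
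If some $k_s\ge0.9k$, then we are done by Lemma \ref{le:Sym}.
Otherwise $\sum_sk_s^2\le0.9k^2$, and Lemma \ref{le:Decomp} gives
\[ |S-S|\ge\left(\frac{(1-\eps)^2}{2}+\frac{(1-\eps)^2-0.9}{2m^2}-4m^2\eps\right)k^2\ge\left(\frac12+\frac1{40m^2}\right)k^2. \]
For large $k$, this exceeds $\ell_k$.
\end{proof}

\end{document}
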